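\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\oC}{\overline{\mathcal{C}}}
\newcommand{\oT}{\overline{T}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\tE}{\tilde{E}}
\newcommand{\sy}[2]{\langle #1,#2\rangle}

\begin{document}
\title[The Larsen-Rowell isomorphism]
{An elementary proof of the Larsen-Rowell isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
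Larsen and Rowell identified the trace quotients of the BMW algebras at
$r=q^3$ with symmetric squares of Temperley-Lieb algebras. We prove their
theorem by a short induction on words, without counting dimensions and without
the representation theory of BMW algebras. The proof applies whenever
$q^8\neq 1$. Their identities for oscillating tableaux follow as a consequence.
\end{abstract}
\maketitle

\section{Introduction}

The square of the Jones polynomial is, up to sign, a specialization of the
Kauffman polynomial. For a link $L$ with $c(L)$ components, Lickorish \cite{Li}
found that
\[
F_L(q^3,q^{-1}+q)=(-1)^{c(L)-1}V_L(-q^{-2})^2 .
\]
Larsen and Rowell \cite[Theorem 6.2]{LR} lifted this to an isomorphism of
algebras with trace. On one side is the Birman-Murakami-Wenzl (BMW) algebra at
$r=q^3$, modulo the annihilator of its trace. On the other is the symmetric
square of the corresponding quotient of the Temperley-Lieb algebra. Their
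theorem covers every $q$ for which the order $\ell$ of $q^2$ satisfies
$6\le\ell\le\infty$. They used it to find closed images of braid groups, and it
has recently been applied to unitary Yang-Baxter operators \cite{GR}. In the
background is the coincidence
$\mathfrak{so}_4\cong\mathfrak{sl}_2\oplus\mathfrak{sl}_2$; see \cite{MPS,CE}
for related results on tensor categories.

The homomorphism is easy to write down, and the difficulty is to show that it
is onto. In \cite{LR} this is done by comparing dimensions. That requires
Wenzl's determination \cite{We} of the simple modules and branching rules of
the BMW quotients, the analogous theory for Temperley-Lieb algebras, and a
bijection between oscillating tableaux and pairs of Young tableaux. We know of
no earlier proof by another route.

Here we prove surjectivity from the Temperley-Lieb relations alone. The
symmetric square is generated by the elements $w\otimes1+1\otimes w$, where $w$
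is a word in the generators. A shortest word for which this element is missing
from the image can be rotated freely, and so has no repeated letter. Two
one-line identities then reduce us to a product of two commuting generators,
which is handled by a calculation on four strands. Once the map is onto, the
trace determines its kernel. The argument is the same for all $q$ with
$q^8\ne1$. It therefore adds the cases $\ell=3,5$, and it gives surjectivity
even for the non-semisimple Temperley-Lieb algebras. For $\ell=4$ the
conclusion fails.

The homomorphism and the comparison of traces (Lemma~\ref{hom}) are due to
Larsen and Rowell, and we include their short verification. The new step is
Proposition~\ref{gen}, and the main result is Theorem~\ref{main}. The last
section is not needed for the proof. There we deduce the tableau identities and
the matching of simple components given in \cite{LR}.

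\section{A Combinatorial Lemma}

We consider words in letters $u_1,\dots,u_{m-1}$, and call $u_{i-1}$ and
$u_{i+1}$ the \emph{neighbors} of $u_i$. A \emph{subword} always consists of
consecutive letters. The \emph{rotations} of a word $w$ are the words $yx$ with
$w=xy$. A word is \emph{reducible} if it has a subword $u_ivu_i$ such that $v$
contains no $u_i$ and at most one occurrence of a neighbor of $u_i$.

The following is a cyclic form of Jones's reduction of words \cite[\S4.1]{J}.
Shortening words by rotation is a familiar device in the study of traces; see
for example \cite{GP}.

\begin{lemma}\label{words}
If some letter occurs more than once in $w$, then some rotation of $w$ is
reducible.
\end{lemma}

\begin{proof}
Let $u_k$ be the repeated letter of largest index. Write $w$ around a circle.
Two occurrences of $u_k$ cut the circle into two arcs, and $u_{k+1}$ occurs in
at most one of them. So some rotation of $w$ has a subword of the form
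$u_ivu_i$ with no $u_{i+1}$ in $v$. Choose a shortest subword of this form,
allowing $i$ to vary. By minimality $v$ contains no $u_i$. Hence it contains at
most one $u_{i-1}$, since two would bound a shorter subword of the same form.
\end{proof}

\section{Temperley-Lieb Algebras}

Fix $q\in\C^*$ with $q^8\neq1$. Equivalently, the multiplicative order
$\ell\le\infty$ of $q^2$ is not $1$, $2$ or $4$. Put $\delta=q+q^{-1}$. The
numbers $q-q^{-1}$, $\delta$ and $\delta^2-2$ are nonzero, since their product
is $q^4-q^{-4}$. All algebras and subalgebras are unital.

\begin{defn}
The Temperley-Lieb algebra $T_m$ has generators $u_1,\dots,u_{m-1}$ over $\C$
and relations
\[
u_i^2=\delta u_i,\qquad u_iu_{i\pm1}u_i=u_i,\qquad
u_iu_j=u_ju_i\quad(|i-j|\ge2).
\]
\end{defn}

The idempotent generators used in \cite{LR} are $e_i=u_i/\delta$. If the words
$v',v''$ contain neither $u_i$ nor its neighbors, then
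\begin{equation}\label{shorten}
u_iv'u_i=\delta u_iv',\qquad u_i(v'u_{i\pm1}v'')u_i=v'u_iv''.
\end{equation}
Thus a reducible word equals a scalar multiple of a shorter word in $T_m$.

\begin{lemma}\label{grels}
The elements $g_i:=q^{-1}u_i-1$ satisfy:
\begin{enumerate}
\item[(a)] $g_i^{-1}=qu_i-1$ and $(g_i+1)(g_i-q^{-2})=0$;
\item[(b)] $u_ig_j^{\pm1}u_i=-q^{\pm1}u_i$ if $|i-j|=1$;
\item[(c)] the braid relations: $g_ig_jg_i=g_jg_ig_j$ if $|i-j|=1$, and
$g_ig_j=g_jg_i$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand each product. For $|i-j|=1$ one finds
\[
g_ig_jg_i=-q^{-2}(u_iu_j+u_ju_i)+q^{-1}(u_i+u_j)-1,
\]
which is symmetric in $i$ and $j$.
\end{proof}

The algebras $T_m$ carry the Jones trace (see \cite{J}, \cite[\S2.8]{GHJ} and
\cite{GW}). It satisfies $\tr(1)=1$, $\tr(xy)=\tr(yx)$, and
\begin{equation}\label{markov}
\tr(xu_k)=\delta^{-1}\tr(x)\qquad(x\in T_k).
\end{equation}
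It follows that
\begin{equation}\label{markovg}
\tr(xg_k^{\pm1})=-q^{\pm1}\delta^{-1}\tr(x)\qquad(x\in T_k).
\end{equation}
Let $\oT_m$ be the quotient of $T_m$ by the ideal
$\{x:\tr(xy)=0\text{ for all }y\in T_m\}$. By construction, the form $\tr(xy)$
is nondegenerate on $\oT_m$. If $q$ is not a root of unity, it is classical that
the ideal is zero, so that $\oT_m=T_m$ \cite[\S2.8]{GHJ}.

\section{BMW Algebras}

We need only the definitions of these algebras \cite{BW,Mu} and of their trace.
Throughout, $r=q^3$.

\begin{defn}
The BMW algebra $\CC_m=\CC_m(r,q)$ has invertible generators
$G_1,\dots,G_{m-1}$ over $\C$, subject to the braid relations and to
\begin{enumerate}
\item[(R1)] $(G_i-r^{-1})(G_i-q)(G_i+q^{-1})=0$,
\item[(R2)] $E_iG_{i-1}^{\pm1}E_i=r^{\pm1}E_i$,
\end{enumerate}
where $E_i:=1-(G_i-G_i^{-1})/(q-q^{-1})$.
\end{defn}

The loop parameter $1+(r-r^{-1})/(q-q^{-1})$ equals $\delta^2$. The trace that
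yields the Kauffman polynomial is therefore characterized as follows.

\begin{prop}[{\cite{BW}, \cite[Lemma 3.4]{We}}]\label{BMWtr}
There is exactly one linear functional $\Tr$ on the inductive limit of the
$\CC_m$ such that $\Tr(1)=1$, $\Tr(ab)=\Tr(ba)$, and, for all $k\ge1$ and
$a\in\CC_k$,
\[
\Tr(aG_k^{\pm1})=r^{\pm1}\delta^{-2}\,\Tr(a),\qquad
\Tr(aE_k)=\delta^{-2}\,\Tr(a).
\]
\end{prop}

We set $A_m=\{a\in\CC_m:\Tr(ab)=0\text{ for all }b\in\CC_m\}$ and
$\oC_m=\CC_m/A_m$.

\section{Generators for the Symmetric Square}

For elements $x,y$ of a $\C$-algebra $R$, write
\[
\sy xy=x\otimes y+y\otimes x,\qquad \Delta(x)=\sy x1 .
\]
The \emph{symmetric square} $\s^2R$ is the subalgebra of $R\otimes R$ fixed by
the flip of the two factors. It is spanned by the $\sy xy$. By polarization it
is also spanned by the $x\otimes x$, so this agrees with the definition in
\cite{LR}. Products are given by
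\begin{equation}\label{product}
\sy xy\sy zw=\sy{xz}{yw}+\sy{xw}{yz}.
\end{equation}
In particular,
\begin{equation}\label{two}
\Delta(x)\Delta(y)=\Delta(xy)+\sy xy,
\end{equation}
so the elements $\Delta(x)$ generate $\s^2R$. If $x,y,z$ commute with each
other, then expanding the right side shows that
\begin{equation}\label{three}
\begin{split}
2\Delta(xyz)={}&\Delta(xy)\Delta(z)+\Delta(xz)\Delta(y)+\Delta(yz)\Delta(x)\\
&-\Delta(x)\Delta(y)\Delta(z).
\end{split}
\end{equation}
These formulas are standard for symmetric tensors (compare \cite{Va,Do}). The
last two are polarized Newton identities in two variables.

Now take $R=T_m$. Following \cite{LR}, put $\tG_i=q\,g_i\otimes g_i$ and
$\tE_i=u_i\otimes u_i$. Then
\begin{equation}\label{expand}
\tG_i^{\pm1}=q^{\mp1}\tE_i-\Delta(u_i)+q^{\pm1},\qquad
\tG_i-\tG_i^{-1}=(q-q^{-1})(1-\tE_i).
\end{equation}
Let $B\subset\s^2T_m$ be the subalgebra generated by the $\tG_i^{\pm1}$. By
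(\ref{expand}) it contains every $\tE_i$ and $\Delta(u_i)$. So the subspace
\[
M=\{x\in T_m:\Delta(x)\in B\}
\]
contains $1$ and every $u_i$. Our aim is to show that $M=T_m$.

\begin{lemma}\label{rules}
Let $x,y,z\in M$.
\begin{enumerate}
\item[(a)] The conditions $xy\in M$, $\sy xy\in B$ and $yx\in M$ are
equivalent.
\item[(b)] If $x,y,z$ commute with each other and $xy,xz,yz\in M$, then
$xyz\in M$.
\item[(c)] $g_ixg_i^{-1}\in M$.
\item[(d)] If $u_ixu_i\in M$, then $u_ix\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from (\ref{two}) and (\ref{three}). Part (c) holds
because $\Delta(g_ixg_i^{-1})=\tG_i\Delta(x)\tG_i^{-1}$. For (d), note that
$u_ix-xu_i\in M$ by (\ref{two}), and that
\[
\delta u_ix=u_ixu_i+x+q(u_ix-xu_i)-g_ixg_i^{-1}.\qedhere
\]
\end{proof}

The next lemma is where the hypothesis $\delta^2\neq2$ enters.

\begin{lemma}\label{far}
If $j\ge i+2$, then $u_iu_j\in M$.
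\end{lemma}

\begin{proof}
Write $a=u_i$, $b=u_{i+1}$, $c=u_{i+2}$. Since $aba=a$ and $cbc=c$,
Lemma~\ref{rules}(d) gives $ab,cb\in M$. Hence $\sy ab,\sy cb\in B$ by
Lemma~\ref{rules}(a). From (\ref{product}) and the defining relations we get
\begin{align*}
\sy ab\,\Delta(c)&=\sy{ac}b+\sy a{bc},\\
\sy ab\,\Delta(c)\,\sy ab
  &=\delta^2\sy{ac}b+\sy{acb}{ba}+\sy{bac}{ab}+\delta\sy ab,\\
\sy cb\,(a\otimes a)\,\Delta(b)&=\sy{ac}b+\sy{acb}{ba},\\
\Delta(b)\,(a\otimes a)\,\sy cb&=\sy{ac}b+\sy{bac}{ab}.
\end{align*}
All four left sides lie in $B$. Subtracting the last two lines from the second
shows that $(\delta^2-2)\sy{ac}b\in B$. The first line then gives
$\sy a{bc}\in B$, and so
\[
\sy ac=\Delta(c)\,\sy a{bc}-\sy ab\,(c\otimes c)\in B .
\]
Thus $u_iu_{i+2}\in M$ by Lemma~\ref{rules}(a).

For $j\ge i+2$, the braid relations show that conjugation by $g_jg_{j+1}$ fixes
$u_i$ and takes $u_j$ to $u_{j+1}$. The lemma follows from
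Lemma~\ref{rules}(c) by induction on $j$.
\end{proof}

\begin{prop}\label{gen}
The elements $\tG_1^{\pm1},\dots,\tG_{m-1}^{\pm1}$ generate $\s^2T_m$.
\end{prop}

\begin{proof}
By (\ref{two}) it is enough to show that every word lies in $M$. Suppose not,
and let $w$ be a shortest word outside $M$. Its length is at least $2$. By
Lemma~\ref{rules}(a), all rotations of $w$ lie outside $M$. By minimality none
of them is reducible, so the letters of $w$ are distinct by Lemma~\ref{words}.

Suppose that $u_i$ and $u_{i+1}$ both occur in $w$, and take the least such
$i$. Then $u_{i-1}$ does not occur. After a rotation we have $w=u_iv$, and by
(\ref{shorten}) the element $u_ivu_i$ equals a word of the same length as $v$.
So $v$ and $u_ivu_i$ lie in $M$, and Lemma~\ref{rules}(d) gives $w\in M$, a
contradiction.

Hence no two letters of $w$ are neighbors, and they all commute. If there are
two of them, then $w\in M$ by Lemma~\ref{far}. If there are more, cut $w$ into
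three nonempty words; then $w\in M$ by Lemma~\ref{rules}(b). Either way we have
a contradiction.
\end{proof}

\section{The Isomorphism}

Write $\tr^2$ for the trace $\tr\otimes\tr$, both on $T_m\otimes T_m$ and on
$\oT_m\otimes\oT_m$.

\begin{lemma}\label{hom}
There is a homomorphism $\Phi\colon\CC_m\to\s^2T_m$ with $\Phi(G_i)=\tG_i$. It
satisfies $\Phi(E_i)=\tE_i$ and $\tr^2\circ\Phi=\Tr$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{grels}. The $\tG_i$ inherit the braid relations from the
$g_i$. Since $g_i$ is diagonalizable with eigenvalues among $-1,q^{-2}$, the
element $\tG_i$ is diagonalizable with eigenvalues among $q,-q^{-1},q^{-3}$.
This is (R1). By (\ref{expand}), the element corresponding to $E_i$ is $\tE_i$.
For $|i-j|=1$ we have
\[
\tE_i\tG_j^{\pm1}\tE_i=q^{\pm1}(-q^{\pm1})^2\tE_i=r^{\pm1}\tE_i,
\]
which gives (R2). So $\Phi$ exists, compatibly for all $m$.

For $X\in T_k\otimes T_k$, applying (\ref{markov}) and (\ref{markovg}) in each
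factor gives
\[
\tr^2(X\tE_k)=\delta^{-2}\tr^2(X),\qquad
\tr^2(X\tG_k^{\pm1})=q^{\pm3}\delta^{-2}\tr^2(X).
\]
Thus $\tr^2\circ\Phi$ has the properties that characterize $\Tr$ in
Proposition~\ref{BMWtr}.
\end{proof}

\begin{theorem}\label{main}
Let $r=q^3$ and $q^8\neq1$; this includes all cases with $6\le\ell\le\infty$.
For every $m$, the assignment $G_i\mapsto q\,g_i\otimes g_i$ defines an
isomorphism
\[
\oC_m\cong\s^2\oT_m
\]
that carries $\Tr$ to $\tr^2$. In particular, $\oC_m\cong\s^2T_m$ when $q$ is
not a root of unity.
\end{theorem}

\begin{proof}
Let $\Psi$ be the composite of $\Phi$ with the natural surjection
$\s^2T_m\to\s^2\oT_m$. It is onto by Proposition~\ref{gen}, and
$\Tr(ab)=\tr^2(\Psi(a)\Psi(b))$ by Lemma~\ref{hom}. So $a\in A_m$ if and only if
$\Psi(a)$ is orthogonal to all of $\s^2\oT_m$ under the form $\tr^2(XY)$.

This form is nondegenerate on $\oT_m\otimes\oT_m$, being the tensor square of a
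nondegenerate form. It is invariant under the flip, so symmetric tensors are
orthogonal to antisymmetric ones. It is therefore nondegenerate on $\s^2\oT_m$,
and $A_m=\ker\Psi$.
\end{proof}

\section{Simple Modules and Tableaux}

The theorem lets us read off the representation theory of $\oC_m$ from that of
$\oT_m$, which we recall from \cite{J,We88,GW}. For $3\le\ell\le\infty$ one has
$\oT_m=\bigoplus_s\End(V_{m,s})$, where $0\le s\le\min(m,\ell-2)$ and
$s\equiv m\pmod 2$. Put $V_{m,s}=0$ for all other $s$. For $0\le s\le\ell-2$,
the restriction of $V_{m,s}$ to $T_{m-1}$ is $V_{m-1,s-1}\oplus V_{m-1,s+1}$.
So $\dim V_{m,s}$ counts the standard tableaux with $m$ boxes and at most two
rows whose row difference ends at $s$ and never exceeds $\ell-2$.

The flip exchanges the blocks $(s,t)$ and $(t,s)$ of $\oT_m\otimes\oT_m$. On
the block $(s,s)$ it is conjugation by the flip of $V_{m,s}\otimes V_{m,s}$.
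Hence $\s^2\oT_m$ is semisimple, and its simple modules are, without
repetition, the nonzero spaces among
\begin{gather*}
X_{m,[\frac{s+t}2,\frac{s-t}2]}=V_{m,s}\otimes V_{m,t}
\qquad(s>t,\ s\equiv t\bmod 2),\\
X_{m,[s]}=\s^2V_{m,s},\qquad X_{m,[s]^*}=\wedge^2V_{m,s}.
\end{gather*}
Here $0\le s,t\le\ell-2$, and the labels are Young diagrams, with $[0]^*=[1^4]$
and $[s]^*=[s,1,1]$ for $s>0$. These labels form the set $\Gamma(\ell)$ of
\cite{LR}. Write $\mu\leftrightarrow\nu$ if $\mu,\nu\in\Gamma(\ell)$ differ by
one box. The next statement is equivalent to \cite[Theorem 2.1]{LR}.

\begin{cor}
For $6\le\ell\le\infty$, the number of oscillating tableaux
$[0]=\nu^{(0)}\leftrightarrow\cdots\leftrightarrow\nu^{(m)}=\nu$ in
$\Gamma(\ell)$ is $\dim X_{m,\nu}$.
\end{cor}

\begin{proof}
The case $m=0$ is clear, so it suffices to show that
\begin{equation}\label{branch}
X_{m,\nu}\big|_{\CC_{m-1}}\cong\bigoplus_{\mu\leftrightarrow\nu}X_{m-1,\mu}.
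\end{equation}
For $V_{m,s}\otimes V_{m,t}$, the four moves $(s\pm1,t\pm1)$ add or remove a box
in one of the two rows. A summand with equal indices $p$ splits into the
modules labeled $[p]$ and $[p]^*$. For the other two types use
$\s^2(V\oplus V')=\s^2V\oplus(V\otimes V')\oplus\s^2V'$ and its analogue for
$\wedge^2$. They give the labels $[s\pm1],[s,1]$ and $[s\pm1]^*,[s,1]$
respectively. In each case, terms with an index outside $0,\dots,\ell-2$ are
omitted.
\end{proof}

For $6\le\ell\le\infty$, Wenzl \cite{We} labels the simple $\oC_m$-modules
$W_{m,\nu}$ by the $\nu\in\Gamma(\ell)$ with $m-|\nu|$ even and nonnegative.
Put $W_{m,\nu}=0$ for other $\nu$. These modules obey the branching rule
(\ref{branch}), and $G_1$ acts on $W_{2,[2]}$, $W_{2,[1,1]}$, $W_{2,[0]}$ by
$q$, $-q^{-1}$, $q^{-3}$ respectively. The induction used for
\cite[Theorem 6.3]{LR} shows that the two labelings agree.

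\begin{cor}
For $6\le\ell\le\infty$, the isomorphism of Theorem~\ref{main} identifies
$W_{m,\nu}$ with $X_{m,\nu}$.
\end{cor}

\begin{proof}
This is trivial for $m\le1$, and for $m=2$ one compares the eigenvalues of
$G_1$. For $m\ge3$ the two modules have the same restriction by induction. So
it suffices to show that distinct labels $\nu,\nu'$ at level $m$ have distinct
sets of predecessors at level $m-1$. Suppose the sets are equal.

Every nonempty diagram in $\Gamma(\ell)$ can lose a box and remain in
$\Gamma(\ell)$. So if $|\nu'|<|\nu|$, then $\nu'=[0]$ and $|\nu|=2$. But then
$m\ge4$, and $[2,1]$ precedes only $\nu$. If $|\nu|=|\nu'|$, then both have
$\nu\cap\nu'$ as their only smaller predecessor. The diagrams with only one
smaller predecessor are $[s]$, $[s,s]$, $[1^3]$, $[1^4]$ and $[\ell-2,1,1]$.
Among these, only $[2]$ and $[1,1]$ have the same one, and $[3]$ precedes the
first but not the second.
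\end{proof}

\begin{remark}
The case $\ell=4$ must be excluded from Theorem~\ref{main}. There $V_{4,0}$ and
$V_{4,2}$ both have dimension $2$. On each of them the $g_i$ are conjugate and
generate the full matrix algebra, so they are not scalar and have determinant
$-q^{-2}$. Thus every $\tG_i$ acts by $-q^{-1}$ on both $\wedge^2V_{4,0}$ and
$\wedge^2V_{4,2}$. These are non-isomorphic $\s^2\oT_4$-modules, so $\Psi$ is
not onto. Lemma~\ref{hom} remains valid and gives $\ker\Psi\subset A_4$. Hence
$\dim\oC_4<\dim\s^2\oT_4$.
\end{remark}

\begin{thebibliography}{We88}

\bibitem[BW]{BW} J.~S. Birman and H. Wenzl, \emph{Braids, link polynomials and
a new algebra}, Trans. Amer. Math. Soc. \textbf{313} (1989), 249--273.

\bibitem[CE]{CE} D. Copeland and C. Edie-Michell, \emph{Classification of
pivotal tensor categories with fusion rules related to $SO(4)$},
arXiv:2112.11633.

\bibitem[Do]{Do} M. Domokos, \emph{Applications of multisymmetric syzygies in
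invariant theory}, arXiv:1612.00302.

\bibitem[GR]{GR} C. Galindo and E.~C. Rowell, \emph{Unitary Yang--Baxter
operators: towards a classification}, arXiv:2608.16865.

\bibitem[GP]{GP} M. Geck and G. Pfeiffer, \emph{On the irreducible characters
of Hecke algebras}, Adv. Math. \textbf{102} (1993), 79--94.

\bibitem[GHJ]{GHJ} F.~M. Goodman, P. de la Harpe and V.~F.~R. Jones,
\emph{Coxeter graphs and towers of algebras}, MSRI Publications 14, Springer,
1989.

\bibitem[GW]{GW} F.~M. Goodman and H. Wenzl, \emph{The Temperley-Lieb algebra
at roots of unity}, Pacific J. Math. \textbf{161} (1993), 307--334.

\bibitem[J]{J} V.~F.~R. Jones, \emph{Index for subfactors}, Invent. Math.
\textbf{72} (1983), 1--25.

\bibitem[LR]{LR} M.~J. Larsen and E.~C. Rowell, \emph{An algebra-level version
of a link-polynomial identity of Lickorish}, arXiv:math/0605455.

\bibitem[Li]{Li} W.~B.~R. Lickorish, \emph{Some link-polynomial relations},
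Math. Proc. Cambridge Philos. Soc. \textbf{105} (1989), 103--107.

\bibitem[MPS]{MPS} S. Morrison, E. Peters and N. Snyder, \emph{Knot polynomial
identities and quantum group coincidences}, arXiv:1003.0022.

\bibitem[Mu]{Mu} J. Murakami, \emph{The Kauffman polynomial of links and
representation theory}, Osaka J. Math. \textbf{24} (1987), 745--758.

\bibitem[Va]{Va} F. Vaccarino, \emph{Generalized symmetric functions},
arXiv:math/0605443.

\bibitem[We88]{We88} H. Wenzl, \emph{Hecke algebras of type $A_n$ and
subfactors}, Invent. Math. \textbf{92} (1988), 349--383.

\bibitem[We90]{We} H. Wenzl, \emph{Quantum groups and subfactors of type $B$,
$C$, and $D$}, Comm. Math. Phys. \textbf{133} (1990), 383--432.

\end{thebibliography}
\end{document}
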